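\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\def\C{{\mathbb{C}}}
\def\N{{\mathbb{N}}}
\def\bn{{\mathbf{n}}}
\def\bd{{\mathbf{d}}}
\def\bs{{\mathbf{s}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{\bf A short proof of the T\'oth--Zhai formulas\\ for multivariable averages of divisor functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two-term asymptotic formulas of T\'oth and Zhai (2018) for
$\sum_{n_1,\ldots,n_r\le x}\tau_{1,k}(n_1\cdots n_r)$ and
$\sum_{n_1,\ldots,n_r\le x}\tau_{1,k}([n_1,\ldots,n_r])$, where $k,r\ge 2$, with the same error term.
A single first-order expansion, valid for all positive values of its arguments, replaces the
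truncated sums, the tail estimates and the term-by-term analysis of the original proof.
The product and the least common multiple are treated together.
\end{abstract}

\section{Introduction}

For an integer $k\ge 1$, denote by $\tau_{1,k}(n)$ the number of ways to write $n=ab^k$ with
$a,b\in\N=\{1,2,\ldots\}$, and put $T(y)=\sum_{n\le y}\tau_{1,k}(n)$. When $k\ge 2$, the classical
divisor problem for this function asks for which exponents $\vartheta$ one has
\begin{equation}\label{one_var}
T(y)=\zeta(k)y+\zeta(1/k)y^{1/k}+O(y^{\vartheta})\qquad (y\ge 1).
\end{equation}
Their infimum $\theta_k$ satisfies $1/(2k+2)\le\theta_k\le 1/(k+2)$; see Kr\"atzel \cite[Ch.\ 5]{Kra}.
Graham and Kolesnik \cite{GK} showed that $\theta_2\le 1057/4785$.

Lelechenko \cite{Lel} evaluated $\sum_{m,n\le x}\tau_{1,2}(mn)$ by complex integration, with two
main terms and the error $O(x^{10/7+\varepsilon})$. T\'oth and Zhai \cite[Th.\ 3.1]{TZ} then proved,
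for all $k,r\ge 2$ and $\varepsilon>0$, that
\begin{equation}\label{TZ_formula}
\sum_{n_1,\ldots,n_r\le x}\tau_{1,k}(n_1\cdots n_r)=Ax^r+Bx^{r-1+1/k}+O(x^{r-1+\theta_k+\varepsilon}),
\end{equation}
and that a formula of the same shape holds for the least common multiple $[n_1,\ldots,n_r]$ in place
of the product. They write the summand as a convolution, restrict the convolution variables to
$d_j\le x$, and substitute \eqref{one_var} in each of $r$ factors. Most of their proof consists of
sorting the resulting terms by type, completing the truncated sums, and bounding the tails case by case.
We know of no other proof. T\'oth's later paper \cite{Tot2023} refers back to \cite{TZ} for
summations of this kind.

Our aim is to show that this analysis can be dispensed with. The normalized remainder
$u(y)=T(y)/y-\zeta(k)$ is bounded on the whole half-line $y>0$, and its \emph{square} is already
$O(y^{\vartheta-1})$. A product of $r$ factors $\zeta(k)+u(y_j)$ can therefore be replaced by its
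linear part, whatever the sizes of the $y_j$. Summing this one estimate gives both main terms and the
error term at once. We also need no computation of Euler factors, because both summands reduce to
$\tau_{1,k}$ when all variables but one are equal to $1$. The only analytic input is \eqref{one_var},
which defines the exponent in the theorem.

The starting convolution is that of T\'oth and Zhai. Proposition \ref{Prop_conv} below is the part of
\cite[Props.\ 2.1, 2.3]{TZ} that we need, and we prove it afresh. In one variable, avoiding tails by
means of an estimate valid for all $y>0$ is a known device; see Riesel and Vaughan \cite[Lemma 2]{RV},
Ramar\'e \cite[Lemma 3.2]{Ram} and Zuniga Alterman \cite[\S 3.2]{Zun}. Keeping only the part that is
linear in the fluctuations is familiar from Hoeffding's projection in statistics \cite{Hoe}.
Our contribution is Proposition \ref{Prop_lin}, which combines these two ideas.
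As a by-product we obtain a brief proof of the general convolution theorem \cite[Th.\ 3.3]{TZ}.

\section{Convolution and linearization}

Fix $r\ge 2$ and $k\ge 1$. We write $\bn=(n_1,\ldots,n_r)$ and $\bd=(d_1,\ldots,d_r)$ for elements of
$\N^r$, and $\nu=(\nu_1,\ldots,\nu_r)$ for vectors of nonnegative integers. The vector of exponents of
the prime $p$ in $n_1,\ldots,n_r$ is denoted by $\nu_p(\bn)$. For $\psi:\N^r\to\C$ and
$\bs=(s_1,\ldots,s_r)$, let
\[
D(\psi;\bs)=\sum_{\bd\in\N^r}\frac{\psi(\bd)}{d_1^{s_1}\cdots d_r^{s_r}}.
\]

Throughout, $F(\bn)$ is either $\tau_{1,k}(n_1\cdots n_r)$ or $\tau_{1,k}([n_1,\ldots,n_r])$.
Thus $F(\bn)=\prod_p w(\nu_p(\bn))$, where, respectively,
\[
w(\nu)=\left\lfloor\frac{\nu_1+\cdots+\nu_r}{k}\right\rfloor+1
\qquad\text{or}\qquad
w(\nu)=\left\lfloor\frac{\max(\nu_1,\ldots,\nu_r)}{k}\right\rfloor+1.
\]
With $X^\nu=X_1^{\nu_1}\cdots X_r^{\nu_r}$, define the power series
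\begin{equation}\label{def_G}
G(X_1,\ldots,X_r)=\sum_\nu c(\nu)X^\nu:=\prod_{j=1}^r(1-X_j)(1-X_j^k)\cdot\sum_\nu w(\nu)X^\nu.
\end{equation}
Its constant term is $1$, and we set $g(\bd)=\prod_p c(\nu_p(\bd))$. The function $g$ is symmetric in
$d_1,\ldots,d_r$.

\begin{prop}\label{Prop_conv}
For all $\bn\in\N^r$,
\begin{equation}\label{conv}
F(\bn)=\sum_{d_1m_1=n_1,\ldots,d_rm_r=n_r}g(\bd)\,\tau_{1,k}(m_1)\cdots\tau_{1,k}(m_r).
\end{equation}
If $s_1,\ldots,s_r>0$ and $s_i+s_j>1$ whenever $i\ne j$, then $D(g;\bs)$ converges absolutely and
equals $\prod_pG(p^{-s_1},\ldots,p^{-s_r})$.
\end{prop}

The next estimate is the key step. Its arguments need not be large, or even at least $1$.

\begin{prop}\label{Prop_lin}
Let $k\ge 2$, and suppose that \eqref{one_var} holds with $0<\vartheta<1/k$. Then, uniformly for all
$y_1,\ldots,y_r>0$,
\[
\prod_{j=1}^r\frac{T(y_j)}{y_j}
=\zeta(k)^r+\zeta(k)^{r-1}\zeta(1/k)\sum_{j=1}^r y_j^{1/k-1}
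+O\Bigl(\sum_{j=1}^r y_j^{\vartheta-1}\Bigr).
\]
\end{prop}

\section{Asymptotic formulas}

The main result reads as follows.

\begin{theorem}\label{Th_main}
Let $k,r\ge 2$, and suppose that \eqref{one_var} holds with $0<\vartheta<1/k$. Then, for both choices
of $F$ and for $x\ge 1$,
\[
\sum_{n_1,\ldots,n_r\le x}F(\bn)=Ax^r+Bx^{r-1+1/k}+O(x^{r-1+\vartheta}),
\]
where the implied constant depends only on $k,r,\vartheta$, and
\begin{align*}
A&=\prod_p\left(1-\frac1p\right)^r\sum_\nu\frac{w(\nu)}{p^{\nu_1+\cdots+\nu_r}},\\
B&=r\,\zeta(1/k)\prod_p\left(1-\frac1p\right)^r\left(1-\frac1{p^{1/k}}\right)
\sum_\nu\frac{w(\nu)}{p^{\nu_1/k+\nu_2+\cdots+\nu_r}}.
\end{align*}
\end{theorem}

Since $0<\theta_k<1/k$, we may take $\vartheta=\theta_k+\varepsilon$ for every small $\varepsilon>0$.
This gives \eqref{TZ_formula} and its analogue for the least common multiple, with their constants,
which is all of \cite[Th.\ 3.1]{TZ}.

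The two remaining statements concern main terms containing logarithms and are not used in the proof of
Theorem \ref{Th_main}. They are \cite[Ths.\ 3.3, 3.4]{TZ}, whose proofs can be shortened in a similar way.

\begin{theorem}\label{Th_log}
Let $f_1,\ldots,f_r:\N\to\C$ and $\psi:\N^r\to\C$ be arbitrary, and put
\[
h(\bn)=\sum_{d_1m_1=n_1,\ldots,d_rm_r=n_r}\psi(\bd)f_1(m_1)\cdots f_r(m_r).
\]
For each $j$, suppose that
\[
T_j(y):=\sum_{n\le y}f_j(n)=y^{a_j}P_j(\log y)+O(y^{b_j})\qquad(y\ge 1),
\]
where $0<b_j<a_j$ and $P_j$ is a polynomial with leading term $K_jt^{\delta_j}$. Suppose also that,
for some $\eta>0$ and each $j$, the series $D(\psi;\bs)$ converges absolutely at the point with
$s_j=b_j$ and $s_i=a_i-\eta$ for $i\ne j$. Write $a=\sum a_j$, $\delta=\sum\delta_j$ and
$\Delta=\min(a_j-b_j)$. Then, for $x\ge 2$,
\[
\sum_{n_1,\ldots,n_r\le x}h(\bn)=x^aQ(\log x)+O\bigl(x^{a-\Delta}(\log x)^\delta\bigr).
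\]
Here $Q(t)$ is a polynomial of degree at most $\delta$, in which the coefficient of $t^\delta$ is
$K_1\cdots K_rD(\psi;a_1,\ldots,a_r)$.
\end{theorem}

\begin{cor}\label{Cor_tau}
Let $k=1$, and let $0<\vartheta<1$ be such that $T(y)=y\log y+(2\gamma-1)y+O(y^\vartheta)$ for
$y\ge 1$. Then, for both choices of $F$ and for $x\ge 2$,
\[
\sum_{n_1,\ldots,n_r\le x}F(\bn)=x^rQ(\log x)+O\bigl(x^{r-1+\vartheta}(\log x)^r\bigr),
\]
where $Q$ has degree $r$ and leading coefficient
$\prod_p(1-1/p)^{2r}\sum_\nu w(\nu)p^{-\nu_1-\cdots-\nu_r}$.
\end{cor}

\section{Proofs}

\begin{proof}[Proof of Proposition {\rm\ref{Prop_conv}}]
By the definition of $\tau_{1,k}$,
\begin{equation}\label{local}
\sum_{e\ge 0}\tau_{1,k}(p^e)X^e=\frac1{(1-X)(1-X^k)}.
\end{equation}
Hence \eqref{def_G} is equivalent to \eqref{conv} for tuples of powers of a single prime. Both sides
of \eqref{conv} factor over the primes, so it holds in general.

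Since $w(e,0,\ldots,0)=\tau_{1,k}(p^e)$, formula \eqref{local} also gives $G(X,0,\ldots,0)=1$.
By symmetry, every $\nu\ne 0$ with $c(\nu)\ne 0$ has at least two nonzero coordinates, and so
$\nu\cdot\bs\ge\kappa:=\min_{i\ne j}(s_i+s_j)>1$. Therefore
\[
\sum_{\nu\ne 0}\frac{|c(\nu)|}{p^{\nu\cdot\bs}}
\le\left(\frac2p\right)^{\kappa}\sum_{\nu\ne 0}\frac{|c(\nu)|}{2^{\nu\cdot\bs}}\ll p^{-\kappa}.
\]
The last series is finite because $w(\nu)\le 1+\nu_1+\cdots+\nu_r$, which makes \eqref{def_G}
absolutely convergent for $|X_1|,\ldots,|X_r|<1$. By unique factorization,
$D(|g|;\bs)=\prod_p(1+O(p^{-\kappa}))<\infty$, and the Euler product for $D(g;\bs)$ follows.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{Prop_lin}}]
Put $u(y)=T(y)/y-\zeta(k)$. We claim that, for all $y>0$,
\begin{equation}\label{u}
u(y)\ll 1,\qquad u(y)^2\ll y^{\vartheta-1},\qquad u(y)=\zeta(1/k)y^{1/k-1}+O(y^{\vartheta-1}).
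\end{equation}
For $y\ge 1$ the third estimate is \eqref{one_var}. It implies $u(y)\ll y^{1/k-1}\le y^{-1/2}$, which
gives the other two. For $y<1$ all three are trivial, since $u(y)=-\zeta(k)$ and
$1\le y^{1/k-1}\le y^{\vartheta-1}$.

Now write $u_j=u(y_j)$. As these numbers are bounded, any product of two or more of them is
$\ll\max_j u_j^2$. Thus
\[
\prod_{j=1}^r\bigl(\zeta(k)+u_j\bigr)=\zeta(k)^r+\zeta(k)^{r-1}\sum_{j=1}^ru_j
+O\Bigl(\sum_{j=1}^ru_j^2\Bigr),
\]
and it remains to insert \eqref{u}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th_main}}]
Summing \eqref{conv} gives
\[
\sum_{n_1,\ldots,n_r\le x}F(\bn)
=x^r\sum_{\bd\in\N^r}\frac{g(\bd)}{d_1\cdots d_r}\prod_{j=1}^r\frac{T(x/d_j)}{x/d_j},
\]
where the terms with some $d_j>x$ are zero. Apply Proposition \ref{Prop_lin} to every term, including
these, with $y_j=x/d_j$. By the symmetry of $g$, the right-hand side becomes
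\begin{multline*}
\zeta(k)^rD(g;1,\ldots,1)\,x^r+r\zeta(k)^{r-1}\zeta(1/k)D(g;1/k,1,\ldots,1)\,x^{r-1+1/k}\\
+O\bigl(D(|g|;\vartheta,1,\ldots,1)\,x^{r-1+\vartheta}\bigr).
\end{multline*}
All three series converge absolutely by Proposition \ref{Prop_conv}. In the Euler products of the
first two, the factors $1-p^{-k}$ coming from \eqref{def_G} cancel the powers of $\zeta(k)$, which
leaves the stated values of $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th_log}}]
Put $M_j(y)=y^{a_j}P_j(\log y)$. For $y<1$ we have $T_j(y)=0$ and $M_j(y)\ll y^{b_j}$. Hence, for all
$y>0$,
\[
T_j(y)-M_j(y)\ll y^{b_j},\qquad |T_j(y)|+|M_j(y)|\ll y^{a_j}(1+|\log y|)^{\delta_j}.
\]
At $y=x/d$ with $d\in\N$, the last bound is $\ll(x/d)^{a_j}d^\eta(\log x)^{\delta_j}$. Changing one
factor at a time, we get
\[
\prod_{j=1}^rT_j(x/d_j)-\prod_{j=1}^rM_j(x/d_j)
\ll x^{a-\Delta}(\log x)^\delta\sum_{j=1}^rd_j^{-b_j}\prod_{i\ne j}d_i^{\eta-a_i}.
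\]
Multiply by $\psi(\bd)$ and sum over $\N^r$. By the convergence hypothesis, this is the required
formula with
\[
Q(t)=\sum_{\bd\in\N^r}\psi(\bd)\prod_{j=1}^r\frac{P_j(t-\log d_j)}{d_j^{a_j}}.
\]
The same hypothesis shows that the coefficient of each power of $t$ converges absolutely, and the
coefficient of $t^\delta$ can be read off.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{Cor_tau}}]
Take $f_j=\tau_{1,1}$, $\psi=g$, $a_j=\delta_j=K_j=1$, $b_j=\vartheta$ and $\eta=\vartheta/2$ in
Theorem \ref{Th_log}. Proposition \ref{Prop_conv} supplies the convolution identity, the convergence
and the value of $D(g;1,\ldots,1)$. This value is nonzero, being an absolutely convergent product of
positive factors.
\end{proof}

\begin{remark}
The exponential and unitary divisor functions, which are multiplicative with
$\tau^{(e)}(p^e)=\tau_{1,1}(e)$ and $\tau^*(p^e)=2$ for $e\ge 1$, need only one change.
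Define $F$ and $w$ by means of $\tau^{(e)}$, taking $(k,\ell)=(2,5)$, or by means of $\tau^*$, taking
$(k,\ell)=(1,2)$, and keep \eqref{def_G}. In each case the function agrees with $\tau_{1,k}$ at $p^e$
for $e<\ell$, so $G(X,0,\ldots,0)=1+O(X^\ell)$. The proof of Proposition \ref{Prop_conv} then applies
under the additional condition $s_j>1/\ell$ for all $j$, with $\kappa$ the least of the numbers
$s_i+s_j$ $(i\ne j)$ and $\ell s_j$. Consequently Theorem \ref{Th_main} holds for $\tau^{(e)}$ when
$\vartheta>1/5$, for instance when $\vartheta=1057/4785+\varepsilon$, and Corollary \ref{Cor_tau} holds
for $\tau^*$ when $\vartheta>1/2$. Compare \cite[Ths.\ 3.2, 3.5]{TZ}.
\end{remark}

\end{document}
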